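# Short Proofs of Duality and Existence for Weak C\*-Hopf Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, directly from the original axioms of Böhm and Szlachányi, that the dual of a finite dimensional weak $C^*$-Hopf algebra is a weak $C^*$-Hopf algebra. The $C^*$-property comes from one partial trace of one projection. Neither the theory of integrals nor an analysis of the square of the antipode is needed. We also prove that every unitary solution of the pentagon equation over a fusion ring consists of the $6j$-symbols of a weak $C^*$-Hopf algebra isomorphic to its dual. The Lee–Yang rules serve as an illustration.

## 1 Introduction

The sectors of a rational quantum field theory may have non-integer statistical dimensions, and then no finite dimensional $C^*$-Hopf algebra can be their symmetry. Böhm and Szlachányi [BSz] introduced weak $C^*$-Hopf algebras to deal with this while keeping the coproduct coassociative. Their central structural result is the *duality theorem*: the axioms, including the $C^*$-property, pass from $A$ to its dual $\hat A$ ([BSz], Theorem 2.2 and its $C^*$-version later in that section). Its companion is the *existence theorem* of their Sect. 4: every unitary solution of the pentagon equation is realized by such an algebra, with $\hat A\cong A$. Both proofs are only outlined there.

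The standard proof of the duality theorem is due to Böhm, Nill and Szlachányi ([BNSz], Theorem 4.5; see also [NV2], Theorem 7.3.1). It develops a theory of integrals, including a criterion for the existence of a Haar integral $h$. It then constructs a positive element implementing $S^2$ and uses it to obtain positivity of $h$ on $\hat A$.

In Sects. 2 and 3 we avoid all of these steps. We define $h$ as the support projection of the counit. Then $\Delta(h)$ is a projection, so $k=(\mathrm{tr}\otimes\mathrm{id})\Delta(h)$ is positive, and a short computation gives
$$\langle\varphi^*\varphi,h\rangle=\mathrm{tr}(xkx^*)\qquad\text{for }\varphi=\mathrm{tr}(x\,\cdot\,).$$
Selfadjointness of $\Delta(h)$ forces $k$ to be invertible, which finishes the proof. The support of the counit, and the legs and partial traces of its coproduct, were used for Hopf algebras by Van Daele [VD1, VD2]. Weak Hopf algebras with $S^2=\mathrm{id}$ were treated through their Haar projection by Nikshych and Vainerman [NV1]. Our point is that these elementary means suffice in general.

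The existence theorem is usually derived from Tannaka–Krein reconstruction for rigid categories [Ha, Os]; a $C^*$-version is stated in [VV]. Pfeiffer [Pf] proved, for spherical categories, that the reconstructed algebra is isomorphic to its dual. In Sect. 4 we obtain the antipode and the $^*$-isomorphism $\hat A\cong A$ together, from a single partial isometry $W$, using no pivotal structure or tetrahedral symmetry. The functor is Hayashi's [Ha], and $W$ is the Ocneanu cell of [BSz]. Defining the antipode by $(\mathrm{id}\otimes S)W=W^*$, and reading its axioms off identities for $W$, goes back to [BaSk, BSz2].

As in [BSz], we assume conjugates only at the level of the fusion rules. The rigidity we need is supplied by Lemma 4.1, whose averaging argument is modelled on the maximum principle for harmonic elements, cf. [NY]. For braided categories, automatic rigidity is proved by a different method in [EP].

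No result on weak Hopf algebras is quoted in the proofs. We do not treat the other topics of [BSz], such as the general representation theory, crossed products and doubles.

## 2 The Axioms and Their Duals

All algebras are finite dimensional. In this section that serves only to ensure that the transposed product takes values in $\hat A\otimes\hat A$. We write $\Delta(x)=x_{(1)}\otimes x_{(2)}$. The *left leg* of $t\in A\otimes A$ is the space of its slices $(\mathrm{id}\otimes\varphi)t$, and the *right leg* is defined likewise.

**Definition 2.1** ([BSz]). A *weak $^*$-Hopf algebra* consists of a unital $^*$-algebra $A$ and linear maps $\Delta:A\to A\otimes A$, $\varepsilon:A\to\mathbb C$, $S:A\to A$ subject to the following conditions.

- **(A.1)** $\Delta$ is a coassociative $^*$-homomorphism, not necessarily unital.
- **(A.2)** (a) $\varepsilon(xy)=\varepsilon(x1_{(1)})\varepsilon(1_{(2)}y)$; (b) $\varepsilon(x^*x)\ge0$; (c) $\varepsilon$ is a counit for $\Delta$.
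- **(A.3)** (a) $S(xy)=S(y)S(x)$; (b) $S(S(x)^*)=x^*$; (c) $\Delta\circ S=(S\otimes S)\circ\Delta^{op}$.
- **(A.4)** $S(x_{(1)})x_{(2)}\otimes x_{(3)}=1_{(1)}\otimes x1_{(2)}$.

It is a *weak $C^*$-Hopf algebra* if $A$ has a faithful $^*$-representation on a Hilbert space.

Being positive, $\varepsilon$ is Hermitian. By (A.3), $\theta(x):=S(x)^*$ is an antilinear involutive automorphism that reverses the coproduct. In particular $S$ is bijective and unital.

Put $\Pi(x):=S(x_{(1)})x_{(2)}$. Applying $\mathrm{id}\otimes\varepsilon$ to (A.4) gives
$$\Pi(x)=1_{(1)}\,\varepsilon(x1_{(2)}),\qquad \Pi(1)=1.\tag{2.1}$$
The complex conjugate of (A.2a), after renaming the variables, is $\varepsilon(xy)=\varepsilon(x1_{(2)})\varepsilon(1_{(1)}y)$. That is,
$$\varepsilon(xy)=\varepsilon(\Pi(x)y).\tag{2.2}$$

Let $A^R$ be the left leg of $\Delta(1)$. It is closed under $^*$. It equals $\Pi(A)$, by (2.1) and by (A.4) at $x=1$. From (A.3c) and (A.4),
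$$\Delta(\Pi(x))=S(x_{(2)})x_{(3)}\otimes S(x_{(1)})x_{(4)}=1_{(1)}\otimes\Pi(x)1_{(2)}.$$
This identity and its adjoint say that
$$\Delta(r)=(1\otimes r)\Delta(1)=\Delta(1)(1\otimes r),\qquad r\in A^R.\tag{2.3}$$

The dual space $\hat A$ carries the transposed structure maps and the involution $\varphi^*(x):=\overline{\varphi(\theta(x))}$. Thus $\hat1=\varepsilon$ and $\hat\varepsilon(\varphi)=\varphi(1)$.

**Theorem 2.2.** *The dual of a weak $^*$-Hopf algebra is a weak $^*$-Hopf algebra.*

*Proof.* The properties of $\theta$ make $\hat A$ a $^*$-algebra and $\hat\Delta$ a $^*$-map. The rest of (A.1), as well as (A.2c), (A.3a) and (A.3c), follows by transposition. For $\hat A$, axiom (A.3b) amounts to $S\theta S=\theta$, which holds because $S\theta(x)=x^*$. Three axioms remain.

Axiom (A.2a) for $\hat A$ is the transpose of
$$\Delta(1)=1_{(1)}\,\varepsilon(1_{(2)}1_{(1')})\otimes1_{(2')},$$
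where primes mark a second copy of $\Delta(1)$. This is the adjoint of $\Delta(1)=1_{(1)}\varepsilon(1_{(1')}1_{(2)})\otimes1_{(2')}$, which is (A.4) at $x=1$ rewritten by (2.1).

Axiom (A.4) for $\hat A$ is the transpose of $\Pi(x)y=y_{(1)}\varepsilon(xy_{(2)})$. By (2.3) we have $\Delta(\Pi(x)y)=y_{(1)}\otimes\Pi(x)y_{(2)}$. Apply $\mathrm{id}\otimes\varepsilon$ and use (2.2).

For (A.2b), let $\varphi\in\hat A$ and put $r=1_{(1)}\varphi(1_{(2)})\in A^R$ and $l=\theta(r)$. Then $\hat\varepsilon(\varphi^*\varphi)=\varphi^*(r)=\overline{\varphi(l)}$. Transporting (2.3) by $\theta$ gives
$$\Delta(l)=l1_{(1)}\otimes1_{(2)}=1_{(1)}l\otimes1_{(2)}.$$
The first expression, sliced with $\varepsilon\otimes\varphi$, yields $\varphi(l)=\varepsilon(lr)$. The second yields $\Pi(l)=S(l)\Pi(1)=r^*$. By (2.2), $\varphi(l)=\varepsilon(r^*r)\ge0$. ∎

## 3 The C\*-Structure of the Dual

Since $S$ reverses both the product and the coproduct, we may write (A.4) for $S(x)$ and apply $S^{-1}\otimes S^{-1}$. After a flip we get
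$$x_{(1)}\otimes x_{(2)}S(x_{(3)})=1_{(1)}x\otimes1_{(2)}.\tag{3.1}$$
Setting $x=1$ and applying $\varepsilon\otimes\mathrm{id}$ shows that $1_{(1)}S(1_{(2)})=1$. Hence, by (A.4),
$$\Pi(x_{(1)})S(x_{(2)})=1_{(1)}S(1_{(2)})S(x)=S(x).\tag{3.2}$$

Now let $A$ be a $C^*$-algebra. The right ideal $J=\{x:\varepsilon(xA)=0\}$ has the form $(1-h)A$ for an orthogonal projection $h$, as does every right ideal of a finite dimensional $C^*$-algebra. By (2.2) we have $x-\Pi(x)\in J$, and by (2.1) we have $\Pi(J)=0$. Therefore
$$hx=h\Pi(x),\qquad \Pi(h)=1.\tag{3.3}$$
Using (3.1), (3.3), (2.3) and (3.2), in this order, we find
$$\begin{aligned}
h_{(1)}x\otimes h_{(2)}&=\Delta(hx_{(1)})\,(1\otimes S(x_{(2)}))\\
&=\Delta(h\Pi(x_{(1)}))\,(1\otimes S(x_{(2)}))\\
&=\Delta(h)\,(1\otimes\Pi(x_{(1)})S(x_{(2)}))\\
&=h_{(1)}\otimes h_{(2)}S(x).
\end{aligned}\tag{3.4}$$

Let $\mathrm{tr}$ be the sum of the ordinary matrix traces of the blocks of $A$. Minimal idempotents span $A$, have trace $1$, and are permuted by $S$. So $\mathrm{tr}\circ S=\mathrm{tr}$. Every functional on $A$ has the form $\varphi_x=\mathrm{tr}(x\,\cdot\,)$, and
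$$\varphi_x^*(y)=\mathrm{tr}(S(y)x^*)=\mathrm{tr}(yS^{-1}(x^*)).$$
The element
$$k:=\mathrm{tr}(h_{(1)})\,h_{(2)}$$
is positive, because it is a partial trace of the projection $\Delta(h)$. By (3.4),
$$\varphi_x^*(h_{(1)})\,h_{(2)}=kx^*.\tag{3.5}$$

Thus the right leg of $\Delta(h)$ is $kA$. Since $\Delta(h)$ is selfadjoint, this leg also equals $(kA)^*=Ak$. It follows that $1=S(h_{(1)})h_{(2)}\in Ak$, so $k$ is invertible. Applying $\varphi_x$ to (3.5) now gives
$$\langle\varphi_x^*\varphi_x,h\rangle=\mathrm{tr}(xkx^*)>0\qquad(x\ne0).\tag{3.6}$$

Hence $(\varphi,\psi):=\langle\varphi^*\psi,h\rangle$ is a scalar product on $\hat A$. Left multiplication is a $^*$-representation on this Hilbert space, and it is faithful because $\hat A$ is unital. Together with Theorem 2.2 this proves the duality theorem.

**Theorem 3.1.** *The dual of a finite dimensional weak $C^*$-Hopf algebra is a weak $C^*$-Hopf algebra. The support projection of the counit is a faithful positive functional on it.*

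The positive element implementing $S^2$ now appears as a by-product. The adjoint of (3.4) is $xh_{(1)}\otimes h_{(2)}=h_{(1)}\otimes S^{-1}(x)h_{(2)}$. Taking partial traces of both identities gives $kS(x)=S^{-1}(x)k$, that is, $S^2(x)=k^{-1}xk$.

## 4 From the Pentagon Equation to a Selfdual Algebra

Let $N_{ab}^c$ be associative fusion rules on a finite set $I$, with a distinguished label $0$ and an involution $a\mapsto\bar a$ such that
$$N_{0b}^c=N_{b0}^c=\delta_{bc},\qquad N_{ab}^0=\delta_{a\bar b},\qquad N_{ab}^c=N_{c\bar b}^a=N_{\bar ac}^b.\tag{4.1}$$
Multiplicities are allowed. The Perron–Frobenius dimensions are positive numbers satisfying $d_ad_b=\sum_cN_{ab}^cd_c$, $d_0=1$ and $d_{\bar a}=d_a$ ([EGNO], Sect. 3.3).

Let $F$ be a unitary solution of the pentagon equation for these rules. In other words, $F$ is a unitary associator on the category $\mathcal C$ of finite dimensional $I$-graded Hilbert spaces with product $a\otimes b=\bigoplus_cN_{ab}^c\,c$. Tensoring with the simple object $0$ on either side is an equivalence, and $0\otimes0\cong0$, so $0$ is a monoidal unit. By Mac Lane's coherence theorem we may suppress brackets and unit constraints ([EGNO], Chapter 2). We abbreviate the object $X\otimes Y$ to $XY$.

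Choose isometries $R_a:0\to a\bar a$, and define scalars $\lambda_a$ by
$$(1_a\otimes R_{\bar a}^*)(R_a\otimes1_a)=\lambda_a1_a.$$
We need $\lambda_a\neq0$. If $\mathcal C$ is assumed rigid, as in [Ha, Os, Pf], this holds by assumption and the next lemma can be skipped.

**Lemma 4.1.** $|\lambda_a|=1/d_a$.

*Proof.* For $f\in\mathrm{End}\,X$ with homogeneous components $f_i$, put $\mathrm{Tr}f=\sum_id_i\,\mathrm{tr}f_i$ and $\|f\|^2=\mathrm{Tr}(f^*f)$. Then $\mathrm{Tr}$ is cyclic and $\mathrm{Tr}(1_a\otimes f)=d_a\mathrm{Tr}f$. Define $T_X\in\mathrm{End}(X\bar a)$ by
$$\mathrm{Tr}(T_Xf)=\mathrm{Tr}\big((1_X\otimes R_{\bar a}R_{\bar a}^*)(f\otimes1_a)\big),\qquad f\in\mathrm{End}(X\bar a).\tag{4.2}$$
We have $T_{X\oplus Y}=T_X\oplus T_Y$, so $u(X):=\|T_X\|^2$ is additive in $X$. By (4.2), $T_{aX}-1_a\otimes T_X$ is orthogonal to every $1_a\otimes f$. Hence
$$u(aX)-d_au(X)=\|T_{aX}-1_a\otimes T_X\|^2.$$
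Put $X=i$, multiply by $d_i$, and sum over $i\in I$. The left side sums to zero, since $\sum_id_iN_{ai}^j=d_ad_j$ by (4.1). So every term on the right vanishes. The term $i=0$ gives $T_a=1_a\otimes T_0$, and $T_0=d_a^{-1}1_{\bar a}$ because $\mathrm{Tr}\,T_0=1$. With $X=a$ and $f=R_aR_a^*$, equation (4.2) now reads $d_a^{-1}=d_a|\lambda_a|^2$. ∎

Let $\sigma=\bigoplus_{i\in I}i$, and let $p_i\in\mathrm{End}\,\sigma$ be the minimal projections. The arrows $R=\sum_aR_a:0\to\sigma\sigma$ and $E=\sum_a\lambda_a^{-1}R_{\bar a}^*:\sigma\sigma\to0$ satisfy
$$(1_\sigma\otimes E)(R\otimes1_\sigma)=1_\sigma.\tag{4.3}$$

The space $[Z]:=\mathrm{Hom}(\sigma,Z)$ is the underlying Hilbert space of $Z$. For an orthonormal basis $\{u_\alpha\}$ of it we have $\sum_\alpha u_\alpha u_\alpha^*=1_Z$ and $u_\alpha^*u=\sum_i(u_\alpha,up_i)p_i$. Let $G$ be the functor of tensoring with a fixed object, on either side. These two formulas show that the composition map
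$$c:[Z]\otimes[G\sigma]\to[GZ],\qquad u\otimes v\mapsto G(u)v,$$
obeys
$$c^*w=\sum_\alpha u_\alpha\otimes G(u_\alpha^*)w,\qquad cc^*=1,\qquad c^*c\,(u\otimes v)=\sum_iup_i\otimes G(p_i)v.\tag{4.4}$$

**The two algebras.** Put $H_X=[\sigma X]$ and $K_X=[X\sigma]$. Let
$$A=\bigoplus_{q\in I}\mathrm{End}\,H_q,\qquad B=\bigoplus_{q\in I}\mathrm{End}\,K_q$$
be the $C^*$-algebras of natural endomorphisms of the functors $H$ and $K$. Elements of $A\otimes A$ or $B\otimes A$ are then families of operators natural in two variables. There are associative products $H_X\otimes H_Y\to H_{XY}$ and $K_X\otimes K_Y\to K_{XY}$, given by
$$\xi\cdot\xi'=(\xi\otimes1_Y)\xi',\qquad \mu\cdot\mu'=(1_X\otimes\mu')\mu,$$
both with unit $\Omega=1_\sigma$. Denote the first by $m$ and set
$$\Delta(x)=m^*xm,\qquad\varepsilon(x)=(\Omega,x\Omega).$$
Define $\Delta_B$ in the same way from the second product.

Since $mm^*=1$ by (4.4), $\Delta$ is a $^*$-homomorphism, and likewise $\Delta_B$. The functionals $\omega_{\eta,\xi}(x)=(\eta,x\xi)$ span $\hat A$ and multiply by the rule $\omega_{\eta,\xi}\,\omega_{\eta',\xi'}=\omega_{\eta\cdot\eta',\,\xi\cdot\xi'}$. So $\Delta$ is coassociative, with the positive counit $\varepsilon$. Again by (4.4),
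$$\Delta(1)=\sum_is_i\otimes t_i,\qquad s_i\xi=\xi p_i,\quad t_i\xi=(p_i\otimes1_X)\xi.$$
The vectors $s_i\Omega=t_i\Omega=p_i$ form an orthonormal basis of $H_0$, which gives (A.2a). Thus (A.1) and (A.2) hold.

The map $u\mapsto(u\otimes1_\sigma)R$ is a unitary $[Z]\to\mathrm{Hom}(0,Z\sigma)$, and $u\mapsto(1_\sigma\otimes u)R$ is a unitary $[Z]\to\mathrm{Hom}(0,\sigma Z)$. Indeed, it suffices to check simple $Z$, where each sends a unit vector to a unit vector of a one-dimensional space. Consequently
$$(\xi\otimes1_\sigma)R=(1_\sigma\otimes U\xi)R$$
defines a natural unitary $U:H_X\to K_X$. It respects the products, because
$$((\xi\cdot\xi')\otimes1_\sigma)R=(\xi\otimes U\xi')R=(1_\sigma\otimes(U\xi\cdot U\xi'))R.$$
Conjugation by $U$ is therefore a $^*$-isomorphism
$$(A,\Delta)\cong(B,\Delta_B).\tag{4.5}$$

**The pairing.** There are two composition maps $K_Y\otimes H_X\to[Y\sigma X]$, namely
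$$P(\mu\otimes\xi)=(1_Y\otimes\xi)\mu,\qquad Q(\mu\otimes\xi)=(\mu\otimes1_X)\xi.$$
Put $W:=Q^*P\in B\otimes A$. By (4.4), the slices of $W$ and $W^*$ are
$$\begin{aligned}
(\omega_{\nu,\mu}\otimes\mathrm{id})(W)\;\xi&=(\nu^*\otimes1_X)(1_Y\otimes\xi)\mu,\\
(\mathrm{id}\otimes\omega_{\eta,\xi})(W^*)\;\mu&=(1_Y\otimes\eta^*)(\mu\otimes1_X)\xi.
\end{aligned}\tag{4.6}$$
Substituting the first formula into itself shows that the slice for $(\nu,\mu)$ times the slice for $(\nu',\mu')$ is the slice for $(\nu\cdot\nu',\mu\cdot\mu')$. In the second formula, the slice for $(\eta,\xi)$ times that for $(\eta',\xi')$ is the slice for $(\eta'\cdot\eta,\xi'\cdot\xi)$. Taking adjoints in the second case, we obtain
$$(\Delta_B\otimes\mathrm{id})W=W_{13}W_{23},\qquad(\mathrm{id}\otimes\Delta)W=W_{12}W_{13}.\tag{4.7}$$

Every $x\in A$ is a slice of $W$. To see this, take $Y=\sigma\sigma$ and $\xi_0=R\otimes1_\sigma\in H_Y$. Regard $\mu=x\xi_0$ and $\nu=1_\sigma\otimes E^*$ as elements of $K_Y=[\sigma\sigma\sigma]$. For $\xi\in H_X$, let $f=(E\otimes1_X)(1_\sigma\otimes\xi):Y\to X$. By (4.3) we have $\xi=(1_\sigma\otimes f)\xi_0$, so naturality of $x$ gives
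$$x\xi=(1_\sigma\otimes f)\mu=(\nu^*\otimes1_X)(1_Y\otimes\xi)\mu.$$
This is the first slice in (4.6). Since $\dim A=\dim B$, it follows that
$$W=\sum_j\beta_j\otimes b_j\qquad\text{with bases }\{\beta_j\}\text{ of }B\text{ and }\{b_j\}\text{ of }A.\tag{4.8}$$

**The antipode.** By (4.8), there is a unique linear map $S:A\to A$ with
$$(\mathrm{id}\otimes S)W=W^*.$$
Taking adjoints gives $W=\sum_j\beta_j^*\otimes S(b_j)^*$. Applying $\mathrm{id}\otimes S$ once more gives $S(S(b_j)^*)=b_j^*$, which is (A.3b). The adjoints of (4.7) read
$$\begin{aligned}
\sum_{i,j}\beta_i\otimes\beta_j\otimes S(b_ib_j)&=W_{23}^*W_{13}^*=\sum_{i,j}\beta_i\otimes\beta_j\otimes S(b_j)S(b_i),\\
(\mathrm{id}\otimes\Delta S)W&=W_{13}^*W_{12}^*=(\mathrm{id}\otimes(S\otimes S)\Delta^{op})W.
\end{aligned}$$
These are (A.3a) and (A.3c).

To check (A.4), define $t_i'\in B$ by $t_i'\mu=(1_Y\otimes p_i)\mu$. By (4.4), $W^*W=P^*P=\sum_it_i'\otimes s_i$. Let $\pi_i$ be the projection of $[Y\sigma X]$ given by composing with $1_Y\otimes p_i\otimes1_X$. Then $\pi_iP=P(1\otimes t_i)$ and $\pi_iQ=Q(t_i'\otimes1)$, so $(t_i'\otimes1)W=W(1\otimes t_i)$. Hence
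$$W_{12}^*W_{12}W_{13}=\sum_i(t_i'\otimes s_i\otimes1)W_{13}=W_{13}\,(1\otimes\Delta(1)).$$
By (4.7), the coefficient of $\beta_j$ in this identity is (A.4) for $x=b_j$. So $A$ is a weak $C^*$-Hopf algebra.

**Selfduality and representations.** The map $\Lambda:\hat A\to B$, $\Lambda(\varphi)=(\mathrm{id}\otimes\varphi)W$, is bijective by (4.8). It preserves products and coproducts by (4.7). It preserves the involution because $W=\sum_j\beta_j^*\otimes S(b_j)^*$ gives
$$\Lambda(\varphi^*)=\sum_j\beta_j^*\,\overline{\varphi(b_j)}=\Lambda(\varphi)^*.$$
With (4.5) we get $\hat A\cong A$.

This isomorphism matches the counits and the antipodes, since both are unique. For the antipode, (2.1) and (3.1) show that $S(x_{(1)})x_{(2)}$ and $x_{(1)}S(x_{(2)})$ do not depend on $S$. By (3.2), two antipodes $S$ and $S'$ therefore both equal $x\mapsto S(x_{(1)})x_{(2)}S'(x_{(3)})$.

The spaces $H_q$ are nonzero and are precisely the irreducible representations of $A$. So $X\mapsto H_X$ is an equivalence of $C^*$-categories $\mathcal C\to\mathrm{Rep}\,A$. It sends $0$ to the GNS representation of $\varepsilon$. The product of $H_X$ and $H_Y$ in $\mathrm{Rep}\,A$ is $\Delta(1)(H_X\otimes H_Y)$, and $m$ restricts to a unitary intertwiner from this space onto $H_{XY}$. Associativity of $m$, with the brackets restored, says that the equivalence is monoidal. We have proved the existence theorem.

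**Theorem 4.2.** *For every unitary solution $F$ of the pentagon equation with fusion rules satisfying (4.1), there is a weak $C^*$-Hopf algebra*
$$A\cong\bigoplus_{q\in I}M_{n_q},\qquad n_q=\sum_{i,j}N_{iq}^j,$$
*whose fusion rules are $N_{ab}^c$, whose $6j$-symbols are $F$, and which is isomorphic to $\hat A$ as a weak $C^*$-Hopf algebra.*

## 5 The Lee–Yang Example Revisited

Take $I=\{0,1\}$ with $1\times1=0+1$, and put $z^2=(\sqrt5-1)/2$. The well-known unitary solution of the pentagon equation has the single non-trivial block
$$\begin{pmatrix}z^2&z\\ z&-z^2\end{pmatrix}.$$
Theorem 4.2 gives a selfdual algebra $M_2\oplus M_3$ with the non-integral dimension $d_1=z^{-2}$. The upper left entry of the block is $1/d_1$, as Lemma 4.1 requires.

The objects of Sect. 3 can be read off the tables in Sect. 5 of [BSz]. In the matrix units used there, the support of the counit is $h=\frac12\sum_{i,j}e_0^{ij}$, and the partial trace of its coproduct is
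$$k=\tfrac12\big(e_0^{11}+e_0^{22}+z^4e_1^{11}+z^2e_1^{22}+e_1^{33}\big).$$
This element is positive and invertible. It satisfies $k^{-1}e_1^{ij}k=z^{2(i-j)}e_1^{ij}$, which agrees with the square of the antipode listed there.
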